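\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\diff}{\,\mathrm{d}}

\title{A short proof that graphon branching processes\\ characterize fractional isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hladk\'y, Hng, and Limbach proved that two kernels of bounded degree generate the same Bollob\'as--Janson--Riordan random rooted tree exactly when they are fractionally isomorphic. We give a one-page proof, based on a power series identity for Poisson probabilities and the monotone class theorem. The proof puts no topology on the space of iterated degrees. It works whenever almost all degrees are finite, which settles a problem left open by those authors.

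The same approach gives a short proof of their second theorem, on local limits of uniform spanning trees, and extends it to all nondegenerate $L^1$-kernels.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Bollob\'as--Janson--Riordan random rooted trees}

Near a typical vertex, a sparse Erd\H{o}s--R\'enyi graph looks like a Galton--Watson tree with Poisson offspring. For the inhomogeneous random graphs of Bollob\'as, Janson, and Riordan~\cite{BJR}, this role is played by a multitype tree built from a kernel. We study how much of the kernel can be recovered from that tree once the types are erased.

Let $(X,\mu)$ be a standard Borel probability space. In the terminology of~\cite{HHL}, an \emph{akernel} is a measurable function $W\colon X^2\to[0,\infty)$, and a \emph{kernel} is a symmetric akernel. Write $\deg_W(x)=\int W(x,y)\diff\mu(y)$. We call $W$ a \emph{finite-degree} akernel if $\deg_W<\infty$ almost everywhere. This class contains all akernels of bounded degree and all $L^1$-kernels. We always delete a null set from $X$ so that every degree is finite.

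\begin{defi}
Let $W$ be a finite-degree akernel. The random rooted tree $\fX_W(x)$ grows from a root of type $x$. Particles reproduce independently, and the types of the children of a particle of type $z$ form a Poisson process with intensity $W(z,y)\diff\mu(y)$. We write $\fX_W$ when the type of the root is drawn from $\mu$.
\end{defi}

Trees are regarded without types and up to rooted isomorphism. The subscript ${\restriction}k$ denotes the ball of radius $k$ around the root. Two random rooted trees have the same distribution if, for each $k$, their $k$-balls do.

Fractional isomorphism of graphs goes back to Tinhofer~\cite{Tin} and can be tested by color refinement. Greb\'ik and Rocha~\cite{GR} carried it over to graphons, where the color of a point records how much weight the point sends to the colors of the previous round. For a measurable space $Y$, let $\cM(Y)$ be the set of finite measures on $Y$, with the sigma-algebra generated by the evaluations $\zeta\mapsto\zeta(B)$. Let $\PP_0$ be a one-point space and let $\PP_{k+1}=\PP_k\times\cM(\PP_k)$. The \emph{iterated degrees} $i_{W,k}\colon X\to\PP_k$ start with the constant map $i_{W,0}$ and continue by
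\begin{equation}\label{eq:colors}
i_{W,k+1}(x)=\Bigl(i_{W,k}(x),\ B\mapsto\int_{i_{W,k}^{-1}(B)}W(x,y)\diff\mu(y)\Bigr).
\end{equation}

\begin{defi}\label{def:FI}
Let $\nu_{W,k}$ be the distribution of $i_{W,k}$ under $\mu$. Finite-degree akernels $U$ and $W$ are \emph{fractionally isomorphic} if $\nu_{U,k}=\nu_{W,k}$ for all $k$.
\end{defi}

For bounded degrees this agrees with the definition in~\cite{HHL}; see Remark~\ref{rem:definitions}. Our main purpose is to give a short proof of the following theorem.

\begin{theo}\label{thm:BJR}
Suppose that $U$ and $W$ are finite-degree akernels, and let $k\ge0$. The balls $(\fX_U)_{\restriction k}$ and $(\fX_W)_{\restriction k}$ have the same distribution if and only if $\nu_{U,k}=\nu_{W,k}$. In particular, $\fX_U$ and $\fX_W$ are equal in distribution precisely when $U$ and $W$ are fractionally isomorphic.
\end{theo}

For akernels of bounded degree, the last assertion is the main theorem of Hladk\'y, Hng, and Limbach~\cite[Theorem~1.5]{HHL}. Its extension to $L^1$-kernels is posed as an open problem in~\cite[Section~7.1]{HHL}.

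\subsubsection{Earlier work and the idea of the proof}

Bollob\'as and Riordan~\cite{BR} had already asked when two kernels give the same tree, and had treated kernels with finitely many types by means of iterated expected degrees.\footnote{This account of the finite-type case in~\cite{BR} is from memory. Nothing below depends on it.} The only proof for all bounded-degree akernels that we know of is the one in~\cite{HHL}, which adapts the treatment of tree densities in~\cite{GR}. It constructs a compact space of iterated degrees and moves the branching process to that space using Kolmogorov's extension theorem. It then defines a family of tree functions, identifies them with probabilities, and shows that after exponential tilting they are multiplicative up to constants, continuous, and separate points. The Stone--Weierstrass theorem is applied both in the separation step and at the end.

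We keep two features of~\cite{GR,HHL}: the induction on the depth, and the use of a family closed under products. However, we stay on the ground space and prove a single statement that gives both directions of the theorem. It says that the probabilities of $k$-balls, as functions of the type of the root, span exactly the bounded measurable functions of $i_{W,k}$, provided that bounded pointwise limits are allowed. The only computation is~\eqref{eq:series}, which shows that the span of the Poisson probabilities $e^{-\lambda}\lambda^n/n!$ is stable under multiplication by $e^{-\lambda/2}$. This is a form of the classical identifiability of Poisson mixtures~\cite{Fel,Tei}. Compactness, continuity, point separation, tilting, and the auxiliary branching process are no longer needed.

\subsection{Local limits of uniform spanning trees}

Let $W$ be an $L^1$-kernel that is \emph{nondegenerate}, meaning that $\deg_W>0$ almost everywhere. Following~\cite{HHL}, put
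\[
W^\dagger(x,y)=\frac{W(x,y)}{\deg_W(y)}.
\]
By symmetry $\iint W^\dagger=1$, so $W^\dagger$ is a finite-degree akernel. Hladk\'y, Nachmias, and Tran~\cite{HNT} identified the following tree as the local limit of the uniform spanning trees of connected dense graphs converging to a nondegenerate graphon $W$.

\begin{defi}
Let $z_0,z_1,\ldots$ be the Markov chain with initial distribution $\mu$ and transition density $W(x,y)/\deg_W(x)$. The random tree $\fU_W$ consists of an infinite path $v_0v_1\ldots$, rooted at $v_0$, together with a copy of $\fX_{W^\dagger}(z_j)$ rooted at $v_j$ for each $j$. Given the chain, these copies are independent.
\end{defi}

A kernel is \emph{connected} if it has positive integral over $A\times(X\setminus A)$ whenever $0<\mu(A)<1$. For a set $\Lambda$ of positive measure, $W_{\restriction\Lambda}$ is the restriction of $W$ to $\Lambda^2$, with the measure on $\Lambda$ rescaled to total mass~$1$. The ground space of a nondegenerate kernel $W$ splits, uniquely up to null sets, into countably many \emph{components}. These are sets $\Lambda$ of positive measure such that $W_{\restriction\Lambda}$ is connected and $W$ vanishes almost everywhere between different components; see~\cite[Lemma~5.17]{BJR} and~\cite{Jan}.

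As in~\cite{HHL}, we call $U$ and $W$ \emph{projectively fractionally isomorphic} if $U$ is fractionally isomorphic to $tW$ for some $t>0$. Now group the components of $U$ and $W$ according to the projective fractional isomorphism class of the corresponding restriction. If each group has the same total measure in $U$ as in $W$, then the kernels are \emph{piecewise projectively fractionally isomorphic}. For connected kernels the two notions coincide.

\begin{theo}\label{thm:UST}
Suppose that $U$ and $W$ are nondegenerate $L^1$-kernels. The trees $\fU_U$ and $\fU_W$ are equal in distribution precisely when $U$ and $W$ are piecewise projectively fractionally isomorphic.
\end{theo}

For bounded kernels with degrees bounded away from zero, this is~\cite[Theorems~1.9 and~6.1]{HHL}. We use their idea of cutting off the infinite branch and applying Theorem~\ref{thm:BJR} to what remains. Their subsequent analysis of irreducible and periodic Markov chains on the space of iterated degrees is replaced by a mean ergodic lemma.

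\subsection{Organization of the paper}

Section~\ref{sec:prelim} restates fractional isomorphism in terms of sigma-algebras and recalls two textbook facts. Theorem~\ref{thm:BJR} is proved in Section~\ref{sec:BJR}. Sections~\ref{sec:tools} and~\ref{sec:UST} are needed only for Theorem~\ref{thm:UST}, and Section~\ref{sec:remarks} contains two remarks.

\section{Notation and tools for the proof of Theorem~\ref{thm:BJR}}\label{sec:prelim}

\subsection{Fractional isomorphism and sigma-algebras}

The definitions of degrees, iterated degrees, and trees with a prescribed root type make sense over any finite measure space. Let $K$ be a finite-degree akernel on such a space $(Z,m)$. Write
\[
T_Kf(z)=\int K(z,y)f(y)\diff m(y),
\]
and let $\cC_k=\cC_k(K)$ be the sigma-algebra on $Z$ generated by $i_{K,k}$. Up to null sets, these are the sigma-algebras of~\cite[Section~5]{GR}. They increase with $k$, and
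\begin{equation}\label{eq:recursion}
\cC_0=\{\emptyset,Z\},\qquad \cC_{k+1}=\sigma(T_K\One_A: A\in\cC_k).
\end{equation}
Indeed, the functions $T_K\One_A$ are the evaluations of the second coordinate in~\eqref{eq:colors}. The first coordinate adds nothing, because for $k\ge1$ the functions $T_K\One_A$ with $A\in\cC_{k-1}$ generate $\cC_k$ by induction. Approximating by simple functions, we see that $T_Kf$ is $\cC_{k+1}$-measurable for every bounded $\cC_k$-measurable $f$.

To compare an akernel $U$ on $(X,\mu)$ with an akernel $W$ on $(X',\mu')$, we use their \emph{disjoint union} $K=U\oplus W$. Its ground space is $Z=X\sqcup X'$ with $m=\mu+\mu'$, where $\mu$ and $\mu'$ are viewed as measures on $Z$. It equals $U$ on $X^2$, equals $W$ on $(X')^2$, and vanishes elsewhere. A point has the same offspring intensity in $K$ as in its own akernel, and hence the same tree and the same iterated degrees. Therefore
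\begin{equation}\label{eq:FI}
\nu_{U,k}=\nu_{W,k}\quad\Longleftrightarrow\quad \mu\text{ and }\mu'\text{ agree on }\cC_k(U\oplus W).
\end{equation}

\begin{rem}\label{rem:definitions}
In~\cite{GR,HHL} the degrees are bounded, and the maps~\eqref{eq:colors} take values in compact metrizable spaces, built from measures of bounded mass with the weak topology. The Borel sigma-algebra of that topology is generated by the evaluations $\zeta\mapsto\zeta(B)$. For probability measures this is~\cite[Theorem~17.24]{Kec}, and the case of bounded mass follows by rescaling and putting the missing mass on an extra isolated point. Thus~\eqref{eq:recursion} and~\eqref{eq:FI} hold in that setting too. The measure $\nu_W$ of those papers is the joint distribution of all the iterated degrees, so it determines and is determined by the measures $\nu_{W,k}$. Hence their condition $\nu_U=\nu_W$ is equivalent to Definition~\ref{def:FI}.
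\end{rem}

\subsection{The monotone class theorem and Poisson marking}

Call a vector space of bounded real functions on $Z$ \emph{closed} if it contains the limit of each uniformly bounded, pointwise convergent sequence of its members. The \emph{closed span} of a family of bounded functions is the smallest closed space containing it. For a sigma-algebra $\cD$, we write $b(\cD)$ for the closed space of all bounded $\cD$-measurable functions.

\begin{fact}[Monotone class theorem, {\cite[Theorem~I.21]{DM}}]\label{fact:MCT}
If a closed space contains the constants and a family $\mathcal E$ that is stable under products, then it contains $b(\sigma(\mathcal E))$.
\end{fact}

\begin{fact}[Marking theorem, {\cite[Chapter~5]{Kin}}]\label{fact:marking}
Give the points of a Poisson process of finite intensity $\zeta$ independent marks from a countable set, a point $y$ receiving mark $j$ with probability $a_j(y)$. Then the numbers of points with the various marks are independent Poisson variables with means $\int a_j\diff\zeta$.
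\end{fact}

\section{Proof of Theorem~\ref{thm:BJR}}\label{sec:BJR}

Lemma~\ref{lem:Poisson} handles one generation, and Proposition~\ref{prop:span} iterates it. For a countable set $J$, let $\N_0^{(J)}$ be the countable set of finitely supported vectors of nonnegative integers indexed by $J$. Its unit vectors are denoted by $\mathbf e_j$.

\subsection{The span of the Poisson probabilities}

\begin{lem}\label{lem:Poisson}
Suppose that the functions $\lambda_j\colon Z\to[0,\infty)$, $j\in J$, have a finite sum at every point. Then the closed span $\cH$ of the functions
\[
\pi_n=\prod_{j\in J}\frac{e^{-\lambda_j}\lambda_j^{n_j}}{n_j!},\qquad n\in\N_0^{(J)},
\]
equals $b(\cD)$, where $\cD=\sigma(\lambda_j:j\in J)$.
\end{lem}

\begin{proof}
Clearly $\cH\subset b(\cD)$. Since $\sum_j\lambda_j<\infty$, we have $\sum_n\pi_n=1$, and so $1\in\cH$. For fixed $j$ and $n$,
\begin{equation}\label{eq:series}
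e^{-\lambda_j/2}\,\pi_n=\sum_{r=0}^\infty\frac{(-\lambda_j/2)^r}{r!}\,\pi_n
=\sum_{r=0}^\infty\Bigl(-\frac12\Bigr)^r\binom{n_j+r}{r}\pi_{n+r\mathbf e_j}.
\end{equation}
The partial sums lie in $\cH$, and their absolute values are at most
\[
e^{\lambda_j/2}\,\pi_n\le 2^{n_j}\cdot\frac{e^{-\lambda_j/2}(\lambda_j/2)^{n_j}}{n_j!}\le 2^{n_j}.
\]
Hence $e^{-\lambda_j/2}\pi_n\in\cH$. The bounded functions $f$ with $e^{-\lambda_j/2}f\in\cH$ thus form a closed space containing every $\pi_n$, which gives $e^{-\lambda_j/2}\cH\subset\cH$. Starting from $1\in\cH$, we find that $\cH$ contains all finite products of the functions $e^{-\lambda_j/2}$, with repetitions allowed. These products generate $\cD$, so Fact~\ref{fact:MCT} yields $b(\cD)\subset\cH$.
\end{proof}

\subsection{The span of the tree probabilities}

Let $K$ be a finite-degree akernel on $(Z,m)$. Let $\cT_k$ be the countable set of isomorphism classes of finite rooted trees of height at most $k$, and put
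\[
p_{k,F}(z)=\Prob\bigl[\fX_K(z)_{\restriction k}\cong F\bigr]\qquad(F\in\cT_k).
\]
Almost surely every particle has finitely many children, so $\sum_Fp_{k,F}=1$. A \emph{branch} of a rooted tree is the subtree formed by a child of the root and its descendants, rooted at that child. Counting the branches of each shape identifies $\cT_{k+1}$ with $\N_0^{(\cT_k)}$.

\begin{prop}\label{prop:span}
For every $k\ge0$, the closed span of $\{p_{k,F}:F\in\cT_k\}$ is $b(\cC_k)$.
\end{prop}

\begin{proof}
For $k=0$ both spaces consist of the constants. Assume the statement for $k$, and set $\lambda_F=T_Kp_{k,F}$ for $F\in\cT_k$. Then $\sum_F\lambda_F=\deg_K<\infty$. Mark each child of the root of $\fX_K(z)$ by the $k$-ball of its branch. By Fact~\ref{fact:marking}, the numbers of children with the various marks $F$ are independent Poisson variables with means $\lambda_F(z)$. In other words, $p_{k+1,n}$ is the function $\pi_n$ of Lemma~\ref{lem:Poisson}. The closed span of these functions is therefore $b(\cD)$, where $\cD=\sigma(\lambda_F:F\in\cT_k)$.

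It remains to see that $\cD=\cC_{k+1}$. Each $p_{k,F}$ is $\cC_k$-measurable, so $\cD\subset\cC_{k+1}$. Conversely, consider the bounded measurable $f$ for which $T_Kf$ is $\cD$-measurable. As the degrees are finite, they form a closed space by dominated convergence. This space contains every $p_{k,F}$, and hence, by the induction hypothesis, every $\One_A$ with $A\in\cC_k$. Now~\eqref{eq:recursion} gives $\cC_{k+1}\subset\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BJR}]
Let $K=U\oplus W$. The bounded measurable $f$ with $\int f\diff\mu=\int f\diff\mu'$ form a closed space $\mathcal G$. The $k$-balls of $\fX_U$ and $\fX_W$ have the same distribution if and only if $p_{k,F}\in\mathcal G$ for all $F\in\cT_k$. By Proposition~\ref{prop:span}, this holds if and only if $b(\cC_k)\subset\mathcal G$. By~\eqref{eq:FI}, that is equivalent to $\nu_{U,k}=\nu_{W,k}$.
\end{proof}

\section{More tools for the proof of Theorem~\ref{thm:UST}}\label{sec:tools}

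Multiplying a kernel by a positive constant on each component changes neither the tree $\fU$ nor the projective classes of the components. As in~\cite{HHL}, we may therefore normalize $U$ and $W$ so that the average degree on every component is~$1$. We do so throughout Sections~\ref{sec:tools} and~\ref{sec:UST}, and write
\[
K=U\oplus W,\qquad D=\deg_K,\qquad K^\dagger=U^\dagger\oplus W^\dagger.
\]
After deleting a null set, every $z\in Z$ satisfies $0<D(z)<\infty$ and $\deg_{K^\dagger}(z)<\infty$, and $K(z,\cdot)$ vanishes almost everywhere outside the component of $z$.

Let $Sf=T_{K^\dagger}f=T_K(f/D)$ and $S^*g=(T_Kg)/D$. Since $K$ is symmetric, Fubini's theorem gives $\int g\,Sf\diff m=\int f\,S^*g\diff m$ for integrable $f$ and bounded $g$. As $S^*1=1$, the positive operator $S$ preserves integrals and is a contraction of $L^1(m)$.

\subsection{Extinction}

The next proof uses the fixed point equation for survival probabilities, familiar from~\cite{BJR}.

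\begin{lem}\label{lem:extinction}
The trees $\fX_{U^\dagger}$ and $\fX_{W^\dagger}$ are almost surely finite.
\end{lem}

\begin{proof}
Let $\rho(z)$ be the probability that $\fX_{K^\dagger}(z)$ is infinite. The number of infinite branches is Poisson with mean $S\rho(z)$, so $\rho=1-e^{-S\rho}$. Hence
\[
\int(1-e^{-S\rho})\diff m=\int\rho\diff m=\int S\rho\diff m.
\]
Since $1-e^{-t}<t$ for $t>0$, we get $S\rho=0$, and thus $\rho=0$, almost everywhere.
\end{proof}

\subsection{Ergodic averages}

For $f\in L^1(m)$, let $\bar f$ be the function whose value on each component is the average of $f$ over that component. Our normalization says that $\bar D=1$. The following lemma is a case of the mean ergodic theorem, and we include the classical argument (see~\cite[Chapter~2]{Kre}).

\begin{lem}\label{lem:ergodic}
For every $f\in L^1(m)$, the averages $\frac1N\sum_{j=0}^{N-1}S^jf$ converge to $D\bar f$ in $L^1(m)$.
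\end{lem}

\begin{proof}
Since $\bar D=1$, the function $u=f-D\bar f$ is integrable and has integral zero on each component. Also $S(D\bar f)=T_K\bar f=D\bar f$. So we must show that the averages of $u$ tend to zero. The averages of a function $v-Sv$ with $v\in L^1(m)$ tend to zero by telescoping. As $S$ is a contraction, the same is true for $L^1$-limits of such functions.

By the Hahn--Banach theorem, it now suffices to show that any $g\in L^\infty(m)$ annihilating all the functions $v-Sv$ also annihilates $u$. Such a $g$ satisfies $S^*g=g$, whence
\[
\iint K(x,y)\bigl(g(x)-g(y)\bigr)^2\diff m(x)\diff m(y)=2\int Dg\,(g-S^*g)\diff m=0.
\]
Thus, for each $t$, the kernel $K$ vanishes almost everywhere on $\{g\le t\}\times\{g>t\}$. By connectedness, $g$ is almost everywhere constant on each component, and so $\int gu\diff m=0$.
\end{proof}

\subsection{Invariant sigma-algebras}

Let $L$ be a finite-degree akernel on $Z$. Following~\cite{GR}, call a sigma-algebra $\cD$ of measurable sets \emph{$L$-invariant} if $T_Lf$ is $\cD$-measurable for every $\cD$-measurable $f\colon Z\to[0,\infty]$. Let $\cC(L)$ be generated by the algebra $\bigcup_k\cC_k(L)$.

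The sets $A$ for which $T_L\One_A$ is $\cC(L)$-measurable form a monotone class containing that algebra, so $\cC(L)$ is $L$-invariant. Induction with~\eqref{eq:recursion} shows that it is the smallest $L$-invariant sigma-algebra. By~\eqref{eq:FI}, two akernels with disjoint union $L$ are fractionally isomorphic if and only if $\mu$ and $\mu'$ agree on $\cC(L)$.

\begin{lem}\label{lem:same}
We have $\cC(K^\dagger)=\cC(K)$. Moreover, for each $A\in\cC(K)$, the function $\overline{\One_A}$ agrees almost everywhere with a $\cC(K)$-measurable function.
\end{lem}

\begin{proof}
The function $D=T_K1$ is $\cC(K)$-measurable, and $Sf=T_K(f/D)$. So $\cC(K)$ is $K^\dagger$-invariant, which gives $\cC(K^\dagger)\subset\cC(K)$.

Let $A\in\cC(K^\dagger)$. All the functions $S^j\One_A$ are $\cC(K^\dagger)$-measurable. Passing to an almost everywhere convergent subsequence in Lemma~\ref{lem:ergodic}, we obtain a $\cC(K^\dagger)$-measurable $h_A\ge0$ with $h_A=D\,\overline{\One_A}$ almost everywhere. In particular $h_Z=D$ almost everywhere. Integrals ignore null sets, so $T_Kf=S(h_Zf)$ at every point, for every measurable $f\ge0$. Hence $\cC(K^\dagger)$ is $K$-invariant, which gives $\cC(K)\subset\cC(K^\dagger)$. For the last assertion, take the function $h_A/D$.
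\end{proof}

\section{Proof of Theorem~\ref{thm:UST}}\label{sec:UST}

We show that, for the normalized kernels, each of the two conditions in Theorem~\ref{thm:UST} is equivalent to fractional isomorphism. The theorem is then immediate from Propositions~\ref{prop:trees} and~\ref{prop:components}.

\subsection{Comparing the trees}

\begin{prop}\label{prop:trees}
The normalized kernels $U$ and $W$ are fractionally isomorphic if and only if $\fU_U$ and $\fU_W$ have the same distribution.
\end{prop}

\begin{proof}
$(\Leftarrow)$ From the $r$-ball of $\fU_U$, delete every branch that reaches distance $r$ from the root. By Lemma~\ref{lem:extinction}, almost surely the result is, for all large $r$, the copy of $\fX_{U^\dagger}$ rooted at $v_0$. The same holds for $W$, so $\fX_{U^\dagger}$ and $\fX_{W^\dagger}$ have the same distribution. By Theorem~\ref{thm:BJR}, $\mu$ and $\mu'$ agree on $\cC(K^\dagger)$, which equals $\cC(K)$ by Lemma~\ref{lem:same}.

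$(\Rightarrow)$ For $F\in\cT_k$, let $q_{k,F}(z)$ be the probability that the tree $\fU$ started from $z_0=z$ has $k$-ball $F$. Let $p^\dagger_{k,F}(z)$ be the corresponding probability for $\fX_{K^\dagger}(z)$. Then $q_{0,F}=1$, and conditioning on the branch at $v_1$ gives
\[
q_{k+1,n}=\sum_{F\in\cT_k:\ n_F\ge1}\frac{T_Kq_{k,F}}{D}\cdot p^\dagger_{k+1,\,n-\mathbf e_F}.
\]
The functions $p^\dagger$ are $\cC(K)$-measurable by Proposition~\ref{prop:span} and Lemma~\ref{lem:same}. By induction, so is every $q_{k,F}$. As $\mu$ and $\mu'$ agree on $\cC(K)$, we get $\int q_{k,F}\diff\mu=\int q_{k,F}\diff\mu'$ for all $k$ and $F$.
\end{proof}

\subsection{Comparing the components}

The last step takes the place of the factorization theorem~\cite[Theorem~5.1]{HHL}.

\begin{prop}\label{prop:components}
The normalized kernels $U$ and $W$ are fractionally isomorphic if and only if they are piecewise projectively fractionally isomorphic.
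\end{prop}

\begin{proof}
For a component $\Lambda$ of $K$, let $m_\Lambda=m(\,\cdot\cap\Lambda)/m(\Lambda)$. The kernel $K_\Lambda=m(\Lambda)K_{\restriction\Lambda}$ on $(\Lambda,m_\Lambda)$ has the same offspring intensities as $K$. Hence it has the same iterated degrees, and its average degree is~$1$. Fractionally isomorphic kernels have equal average degrees, and by~\eqref{eq:recursion} and~\eqref{eq:FI} they remain fractionally isomorphic when both are multiplied by the same positive constant. So $K_{\restriction\Lambda}$ and $K_{\restriction\Lambda'}$ are projectively fractionally isomorphic exactly when $K_\Lambda$ and $K_{\Lambda'}$ are fractionally isomorphic, that is, when $m_\Lambda$ and $m_{\Lambda'}$ agree on $\cC(K)$.

Call the union of all components in one such class a \emph{block}. The function $\overline{\One_A}$ equals $m_\Lambda(A)$ on $\Lambda$. Thus the functions $\overline{\One_A}$ with $A\in\cC(K)$ are constant on blocks, and any two blocks are distinguished by one of them. We must show that $\mu$ and $\mu'$ agree on $\cC(K)$ if and only if they give each block the same mass.

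If they give each block the same mass, then for every $A\in\cC(K)$,
\[
\mu(A)=\int\overline{\One_A}\diff\mu=\int\overline{\One_A}\diff\mu'=\mu'(A).
\]
Conversely, suppose that they agree on $\cC(K)$. There are countably many blocks, so each block $B$ is a countable intersection of level sets of functions $\overline{\One_A}$ with $A\in\cC(K)$. By Lemma~\ref{lem:same}, $B$ differs from a member of $\cC(K)$ by an $m$-null set. Hence $\mu(B)=\mu'(B)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{On unbounded kernels}

Finiteness of almost all degrees is exactly the condition under which $\fX_W$ is almost surely locally finite. In this generality, fractional isomorphism is no longer characterized by homomorphism densities of trees, as it is for graphons~\cite{GR}. To see this, take positive functions $f$ and $g$ on $(0,1)$ with different distributions but the same finite moments, for example from Heyde's lognormal family~\cite{Hey}. The kernels $f(x)f(y)$ and $g(x)g(y)$ give every finite tree $F$ the same density $\prod_{v\in V(F)}\int f^{\deg_F(v)}$, yet their degree distributions differ.

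\subsection{Generation sizes}

It is asked in~\cite[Section~7.2]{HHL} whether the joint distribution of the generation sizes of $\fX_W$ already determines $W$ up to fractional isomorphism. Proposition~\ref{prop:span} sorts the children of the root by the shapes of their branches, which the generation sizes do not record. Our argument therefore does not answer that question.

\end{document}
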